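\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand\ad{\mathsf{AD}}
\newcommand\zfc{\mathsf{ZFC}}
\newcommand\zc{\mathsf{ZC}}
\newcommand\dc{\mathsf{DC}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathcal{T}}
\newcommand\U{\mathcal{U}}
\newcommand\B{\mathcal{B}}
\newcommand\W{\mathcal{W}}
\newcommand\coll{\mathrm{Coll}}
\newcommand\lh{\mathrm{lh}}
\newcommand\ult{\mathrm{Ult}}
\newcommand\rest{{\upharpoonright}}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand{\PI}{\boldsymbol\Pi}
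\newcommand{\DELTA}{\boldsymbol\Delta}
\newcommand\separator{\begin{center}{---}{---}\end{center}}

\begin{document}
\title{Borel Games of Countable Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strength of Borel determinacy for games on $\N$ of each countable length from $\omega^2$ on.

The main theorem is that, for $\omega\leq\theta<\omega_1$, Borel games of length $\omega\cdot\theta$ are determined if, and only if, for every countable $\alpha$ there is a countably iterable extender model of Zermelo set theory with $\theta$ Woodin cardinals and $\alpha$ iterated powersets above them. The case $\theta=\omega$ is due to Aguilera, and the case $\theta=\omega+1$ answers a question of his. For $\theta>\omega$, we also obtain an equivalence at each limit level of the Borel hierarchy.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

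\section{Introduction}
Let $\Lambda$ be a countable ordinal and let $B$ be a Borel subset of the product space $\N^\Lambda$. In the game of length $\Lambda$ with payoff $B$, two players choose natural numbers $y(\beta)$, for $\beta<\Lambda$, in increasing order of $\beta$. Player I moves at the even ordinals, which include the limits, and Player II moves at the odd ones. Player I wins if $y\in B$, and Player II wins if not. The game is \emph{determined} if one of them has a winning strategy.

Finitely many final moves can be absorbed into the payoff, since the Borel sets are closed under countable unions and intersections. Thus only the lengths $\omega\cdot\theta$ matter, and one can think of the players as producing $\theta$ real numbers, one after another.

\separator

For games of length $\omega$, the strength of Borel determinacy is that of countably many iterations of the powerset operation. Martin \cite{Ma75} showed that these suffice, and Friedman \cite{Fr71} had shown that they are needed. In particular, Borel determinacy is a theorem of $\zfc$ but not of $\zc$, Zermelo set theory with Choice. Aguilera found that the same powersets reappear at length $\omega^2$, on top of infinitely many Woodin cardinals.

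\begin{theorem}[Aguilera \cite{Ag21}]\label{TheoremAguilera}
Borel games of length $\omega^2$ are determined if, and only if, for each $\alpha<\omega_1$ some countably iterable extender model of $\zc$ has a limit $\lambda$ of Woodin cardinals and satisfies ``$V_{\lambda+\alpha}$ exists.''
\end{theorem}

He asked for the strength of Borel determinacy at length $\omega^2+\omega$. Our main theorem gives the answer at that length and at all greater countable lengths.

\begin{theorem}\label{TheoremMain}
Let $\omega\leq\theta<\omega_1$. The following are equivalent over $\zfc$:
\begin{enumerate}
\item Borel determinacy for games of length $\omega\cdot\theta$;
\item For every countable $\alpha$, there is a countably iterable extender model of $\zc$ which has $\theta$ Woodin cardinals and satisfies ``$V_{\lambda+\alpha}$ exists,'' where $\lambda$ is their supremum.
\end{enumerate}
\end{theorem}

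Hence, length $\omega^2+\omega$ corresponds to $\omega+1$ Woodin cardinals, with countably iterated powersets above the last one. In terms of single models, we have the following bounds.

\begin{corollary}\label{CorollaryMain}
Let $\omega\leq\theta<\omega_1$. Borel determinacy for games of length $\omega\cdot\theta$ follows from the existence of a countably iterable extender model of $\zfc$ with $\theta$ Woodin cardinals, and it implies the existence of such a model of $\zc$.
\end{corollary}

For $\theta=\omega$, Theorem \ref{TheoremMain} is Theorem \ref{TheoremAguilera}. For $\theta>\omega$, it is the case $\zeta=\omega_1$ of a finer result.

\begin{theorem}\label{TheoremLevels}
Let $\omega<\theta<\omega_1$ and let $\zeta\leq\omega_1$ be a limit ordinal. The following are equivalent over $\zfc$:
\begin{enumerate}
\item All games of length $\omega\cdot\theta$ with payoff in $\bigcup_{\alpha<\zeta}\SIGMA^0_\alpha$ are determined;
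\item For every $\alpha<\zeta$, there is a countably iterable extender model with $\theta$ Woodin cardinals and $\alpha$ cardinals above them.
\end{enumerate}
\end{theorem}

Long games with more complicated payoff are well understood. For payoffs in ${<}\omega^2$-$\PI^1_1$, determinacy at length $\omega\cdot(1+\theta)$ is equivalent to the existence of sharps for models with $\theta$ Woodin cardinals. Neeman \cite{Ne04} proved the determinacy. The converse is due to Trang and Woodin \cite{Tr13} for additively indecomposable lengths, and to Aguilera--M\"uller \cite{AM20} and Aguilera--Gappo \cite{AG} for the others. Gappo and M\"uller \cite{GM} survey this work and extend it to a game of variable length. The models in Theorem \ref{TheoremMain} are much smaller than these sharps, and the characteristic difficulty is that a Borel payoff cannot ask for a model to be wellfounded.

The reversal in \cite{Ag21} goes through an analysis of $L(\R)$. Ours uses a game in which two players defend rival extender models. They compare the models, and each round of the game adds a Woodin cardinal to the common part. After $\theta$ rounds, if only $\alpha$ cardinals can lie above those Woodin cardinals, a Borel condition tells which player has been honest. The rounds are modelled on Steel's comparisons of weakly iterable mice \cite{St95}, and the last step on the games of Friedman \cite{Fr71} and Martin \cite{Ma}. The game shows that small mice are simply definable, which is incompatible with a reflection argument of the kind used in \cite{St16}. In the other direction, we adapt Neeman's method to models with few cardinals above their Woodin cardinals.

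That direction works at all countable lengths (Lemma \ref{LemmaBorel}). Our reversal needs $\theta>\omega$, and we do not obtain one for the lengths $\omega\cdot n$ with $2\leq n<\omega$. We leave the following questions open.

\begin{question}
Let $1\leq n<\omega$. Does Borel determinacy for games of length $\omega\cdot(n+1)$ imply that, for every countable $\alpha$, every real belongs to a countably iterable extender model with $n$ Woodin cardinals and $\alpha$ cardinals above them?
\end{question}

\begin{question}
What is the exact strength of $\SIGMA^0_\alpha$-determinacy for games of length $\omega\cdot\theta$, for a single $\alpha$?
\end{question}

\separator

Section \ref{SectAD} builds models of $\ad^+$ from long games; it involves no inner model theory. In Section \ref{SectMice}, these are used to prove that (1) implies (2) in Theorem \ref{TheoremLevels}, assuming a lemma on the comparison game, which is proved in Section \ref{SectComparison}. Section \ref{SectDet} proves the converse, assuming a lemma about one Woodin cardinal, which is proved in Section \ref{SectOneWoodin}.

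\section{Preliminaries}\label{SectPrelim}
We work in $\zfc$ and write $\R$ for $\N^\N$. A \emph{block} of a game is an interval of $\omega$ moves. In one block, one player can produce a real, or both can produce one simultaneously. We insert dummy moves without comment; in particular, determinacy at one length implies determinacy at all shorter lengths. $\zfc^-$ is $\zfc$ without Powerset, formulated with Collection. Martin's inductive proof of Borel determinacy \cite{Ma85,Ma} shows, in $\zfc^-$, that $\SIGMA^0_\alpha$ games of length $\omega$ with moves in a set $Z$ are determined if $\mathcal P^{\alpha+2}(Z)$ exists.

An \emph{extender model} is a premouse over a real, in the sense of \cite{MS94,St10}. We write $P|\gamma$ for the initial segment of $P$ of height $\gamma$, $P\|\gamma$ for its passive version, and $J(P)$ for the level which follows $P$. Soundness includes solidity. As is customary, Woodinness in a premouse is required to be witnessed by extenders on its sequence, and we count $\delta$ as Woodin in $P|\delta$ when speaking of the longest initial segment in which $\delta$ is Woodin. A premouse is \emph{countably iterable} if it is countable and has an $(\omega_1,\omega_1)$-iteration strategy. Its initial segments are then countably iterable too.

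We say that $P$ has \emph{$\theta$ Woodin cardinals and $\alpha$ cardinals above them} if its Woodin cardinals have order-type at least $\theta$ and, $\lambda$ being the supremum of the first $\theta$ of them, its cardinals greater than $\lambda$ have order-type at least $\alpha$. If $\lambda^{+\alpha+\omega}$ exists in $P$, then, by acceptability, $P|\lambda^{+\alpha+\omega}$ satisfies $\zc$ and ``$V_{\lambda+\alpha}$ exists.'' Conversely, $\lambda^{+\alpha}$ exists in any premouse satisfying that theory. So the second clauses of Theorems \ref{TheoremMain} and \ref{TheoremLevels} agree when $\zeta=\omega_1$.

Besides basic fine structure, we use the following results.

\begin{theorem}[Woodin; see \cite{La23,Sa13}]\label{TheoremADplus}
Suppose that $M\subseteq N$ are inner models of $\mathsf{ZF}+\dc+\ad$ containing $\R$, and that each set of reals of $M$ is Suslin in $N$. Then $M\models\ad^+$.
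\end{theorem}

\begin{theorem}[Woodin; see {\cite[\S10]{St08}, \cite[Theorem 2.25]{Sa15}}]\label{TheoremCapture}
Assume $\mathsf{ZF}+\dc+\ad^+$. Let $A$ be Suslin and co-Suslin, and let $z\in\R$. There are a transitive model $N$ of $\zfc$ containing $z$, a Woodin cardinal $\delta$ of $N$ with $V^N_{\delta+1}$ countable, and trees $T,U\in N$ such that:
\begin{enumerate}
\item for every $N$-generic $g\subseteq\coll(\omega,\delta)$, we have $p[T]\cap N[g]=A\cap N[g]$ and $p[U]\cap N[g]=(\R\setminus A)\cap N[g]$;
\item $N$ has an $(\omega_1,\omega_1)$-iteration strategy for nice trees based on $V^N_\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mitchell--Steel {\cite[\S\S11--12]{MS94}}, Steel \cite{St93}]\label{TheoremConstruction}
In the situation of Theorem \ref{TheoremCapture}, carry out the maximal fully backgrounded construction over $z$ in $V^N_\delta$, for as long as its levels are tame. Its levels and their cores are countably iterable. If all levels are tame, it converges to a premouse $\mathcal M\models\zfc$ of height $\delta$. Moreover, if $X\subseteq\delta$ belongs to $N$ and its proper initial segments belong to $\mathcal M$, then some $\kappa<\delta$ is $X$-strong up to $\delta$ via extenders on the sequence of $\mathcal M$.
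\end{theorem}

\section{Determinacy and $L(A,\R)$}\label{SectAD}
In Sections \ref{SectAD}--\ref{SectComparison}, we fix $\theta$ and $\zeta$ as in Theorem \ref{TheoremLevels} and assume clause (1) of that theorem. Put $\Lambda=\omega\cdot\theta$ and $\B=\bigcup_{\alpha<\zeta}\SIGMA^0_\alpha$. For $B\subseteq\R\times\N^\Lambda$, let
\[\Game B=\{x\in\R:\text{Player I has a winning strategy in the game with payoff }B_x\},\]
and let $\Gamma=\{\Game B:B\in\B\}$.

Since $1+\theta=\theta$, we may prefix finitely many blocks to a game without changing its length. It follows that $\Gamma$ is closed under finite unions and intersections and under real quantifiers. It is closed under complements by determinacy, and so it contains the projective sets. Every set $\Game B\in\Gamma$ is determined. To see this, let the players produce $x$ in one block and then play the game with payoff $B_x$. The first block of a winning strategy wins the short game on $\Game B$.

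The aim of this section is to prove the following:

\begin{theorem}\label{TheoremGamma}
Every set in $\Gamma$ is Suslin and co-Suslin in some inner model of $\mathsf{ZF}+\dc+\ad^+$ containing $\R$.
\end{theorem}

We need two lemmata. The first is a form of Martin's theorem \cite{Ma83} that long game quantifiers propagate scales. We give a proof, since we must know that determinacy is used only at length $\Lambda$ and within $\B$.

\begin{lemma}\label{LemmaScale}
For every $A\in\Gamma$, there is $A'\in\Gamma$ such that $A$ is Suslin in $L(A',\R)$.
\end{lemma}
\proof
Write $A=\Game B$. By coding numbers in unary, we may assume that all moves are $0$ or $1$. A \emph{position of length $\beta$} is an element of $\R\times2^\beta$. Fix a Borel code building $B$ from clopen sets by countable unions and intersections, with all its sets in one class $\SIGMA^0_\alpha\subseteq\B$. Given a position $p$ of length $\Lambda$, define $f(p)\in\N^\N$ as follows. The first coordinate is $0$ if $p\in B$ and $1$ otherwise. The other coordinates record, for each union in the code, which is the first term containing $p$, if any. By induction on the code:
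\begin{equation}\label{eqClosed}
\text{if $p_n\in B$, $p_n\to p$, and $f(p_n)$ converges, then $p\in B$.}
\end{equation}

Enumerate $\Lambda$ without repetitions as $\{\beta_j:j\in\N\}$, and call $\beta_j$ \emph{$k$-critical} if $j<k$. We define relations $\preceq^k_\beta$ on positions of length $\beta$. The definition is by recursion on $k$ and, for fixed $k$, by downward recursion through the $k$-critical ordinals.
\begin{enumerate}
\item $p\preceq^k_\Lambda q$ if $f(p)\rest(k+1)\leq_{\rm lex}f(q)\rest(k+1)$.
\item Suppose $\beta<\Lambda$ is not $k$-critical. Let $\beta'$ be the next $k$-critical ordinal, or $\Lambda$ if there is none. In the game $H^k_\beta(p,q)$, two players $F$ and $S$ extend $p$ and $q$ to positions $p',q'$ of length $\beta'$. At an ordinal where Player I moves, $F$ extends $q$ and then $S$ extends $p$. At an ordinal where Player II moves, $F$ extends $p$ and then $S$ extends $q$. The winner is $S$ if $p'\preceq^k_{\beta'}q'$. We put $p\preceq^k_\beta q$ if $S$ has a winning strategy.
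\item If $\beta$ is $k$-critical, then $\preceq^k_\beta$ is lexicographic. We first compare $p$ and $q$ in $\preceq^{k-1}_\beta$, then $p^\frown0$ and $q^\frown0$ in $\preceq^k_{\beta+1}$, and then $p^\frown1$ and $q^\frown1$ in $\preceq^k_{\beta+1}$.
\end{enumerate}

Inductively, each relation $\preceq^k_\beta$ is defined by a game of length $-\beta+\Lambda$. In case (2), one follows $H^k_\beta$ by the game for $\preceq^k_{\beta'}$. In case (3), finitely many moves select one of finitely many comparisons, and negations are handled by exchanging roles. All the payoffs arise from the relations $\preceq^l_\Lambda$ by continuous substitution, complementation, and gluing along finite clopen partitions, so they lie in a single class $\DELTA^0_\gamma$ with $\gamma<\zeta$. Hence all the games $H^k_\beta$ are determined, and the set $A'$ which codes $A$ and $\{(k,x,y):x\preceq^k_0y\}$ belongs to $\Gamma$.

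Each $\preceq^k_\beta$ is a prewellordering. Only case (2) needs an argument. Reflexivity and transitivity follow by copying moves and by composing strategies. Suppose that $p_n\not\preceq^k_\beta p_{n+1}$ for all $n$, so that $F$ wins each $H^k_\beta(p_n,p_{n+1})$. Play all these games at once, using the moves of $F$ in each as the moves of $S$ in its neighbours, and moving arbitrarily for Player I on $p_0$. This gives $p'_n\not\preceq^k_{\beta'}p'_{n+1}$ for all $n$, which is impossible. Totality and wellfoundedness follow. Also, $\preceq^{k+1}_\beta$ is contained in $\preceq^k_\beta$. This is seen by downward induction, concatenating strategies in case (2).

It remains to show that the ranks of the $\preceq^k_0$ form a semiscale on $A$, for then $A$ is the projection of a tree in $L(A',\R)$. Suppose $x_n\in A$, $x_n\to x$, and each rank of $x_n$ is eventually constant. Passing to a subsequence, assume $x_{n+1}\preceq^n_0x_n$. We describe how Player I wins from $x$.

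As the run $p$ from $x$ is played, she builds runs $p_n$ from $x_n$, with $p_0$ following a winning strategy for Player I. She also keeps numbers $k(n)$, initially equal to $n$, which never increase. At each stage $\beta$, she maintains
\begin{equation}\label{eqInvariant}
p_{n+1}\preceq^{k(n)}_\beta p_n\text{ for all $n$},\qquad\text{and}\qquad\lim_nk(n)=\infty.
\end{equation}
When $\beta$ is not $k(n)$-critical, the pair $(p_{n+1},p_n)$ is played by a winning strategy for $S$. This strategy is replaced only after a $k(n)$-critical ordinal or a change of $k(n)$.

Consider the stage $\beta=\beta_j$. For each $l$, the $\preceq^l_\beta$-rank of $p_n$ is eventually nonincreasing in $n$, hence eventually constant. Choose $n_0$ so that, for $n\geq n_0$, we have $k(n)>j$ and $p_n,p_{n+1}$ are $\preceq^{j+1}_\beta$-equivalent. For $n\geq n_0$, lower $k(n)$ to the largest $l\leq k(n)$ for which they are $\preceq^l_\beta$-equivalent. These values exceed $j$ and still tend to infinity. For $n<n_0$, lower $k(n)$ to $\min(k(n),j)$, so that $\beta$ is not $k(n)$-critical.

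If it is Player I's turn, extend $p_0$ by her strategy, and then extend $p_1,\dots,p_{n_0}$ in order by the strategies for $S$. Let $m$ be the digit added to $p_{n_0}$, and add $m$ to $p$ and to all later $p_n$. If it is Player II's turn, let $m$ be his move in $p$ and add it to all $p_n$ with $n\geq n_0$. Then extend $p_{n_0-1},\dots,p_0$ in order by the strategies for $S$. In both cases \eqref{eqInvariant} holds at $\beta+1$; for $n\geq n_0$, this is by (3).

It also holds at limit stages. Each pair changes strategy only finitely often. For each $i$, the set $\{n:k(n)\leq i\}$ grows only at the stages $\beta_j$ with $j\leq i$, and by finitely many elements each time.

At the end, $p_0\in B$, so \eqref{eqInvariant} shows that all $p_n$ are in $B$ and that $f(p_n)$ converges. Since $p_n\to p$, we get $p\in B$ from \eqref{eqClosed}.
\endproof

The second lemma relativizes the model game of Martin and Steel \cite{MaSt83}. It is here that we use $\theta>\omega$.

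\begin{lemma}\label{LemmaModelGame}
Let $A\in\Gamma$ and let $\varphi$ be a formula. The set of $y\in\R$ such that $L_\gamma(A,\R)\models\varphi(y)$ for some limit ordinal $\gamma$ belongs to $\Gamma$.
\end{lemma}
\proof
Use a language with a predicate $\dot A$ and constants $c_n$. In round $n<\omega$, Player II plays a real. Player I then plays a real $s_n$, says whether $s_n\in A$, and gives a truth value to the $n$th sentence, which mentions only $c_0,\dots,c_n$. She must produce a complete, consistent theory of an $\omega$-model, with the odd constants as Henkin witnesses, such that:
\begin{enumerate}
\item it contains $\varphi(y)$ and the sentence which characterizes the limit levels of $L(\dot A,\R)$ among transitive structures;
\item $c_{2n}$ has the digits of Player II's $n$th real;
\item if $c_n$ is a real, then it has the digits of $s_n$, and the theory decides ``$c_n\in\dot A$'' as she said.
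\end{enumerate}
In any round, Player II may challenge her claim about $s_n$. The rest of the game is then the game witnessing that $A$, or its complement, is in $\Gamma$. If he never does, he has one further block, and he wins by playing in it a descending sequence through the term model. This takes $\theta$ blocks, and the payoff is in $\B$.

If some $L_\gamma(A,\R)$ satisfies $\varphi(y)$, Player I wins by interpreting the constants in it and telling the truth. Conversely, suppose she has a winning strategy. It never lies about $A$. In every unchallenged run, it obeys the rules and yields a wellfounded model. By absoluteness of wellfoundedness, this remains true of the run in a generic extension in which Player II enumerates $\R^V$. The resulting model has exactly the reals of $V$ and interprets $\dot A$ as $A$. It is therefore some $L_\gamma(A,\R)$, and it satisfies $\varphi(y)$.
\endproof

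\proof[Proof of Theorem \ref{TheoremGamma}]
Let $A\in\Gamma$. We first show $L(A,\R)\models\ad$. Otherwise, take the least limit $\gamma$ such that $L_\gamma(A,\R)$ contains an undetermined set. Every element of this level is definable over it from ordinals and a real. By minimizing the ordinals, we find an undetermined set $D$ which is definable from a real. The minimality of $\gamma$ is expressible over $L_\gamma(A,\R)$, so $D\in\Gamma$ by Lemma \ref{LemmaModelGame}. But sets in $\Gamma$ are determined.

Next we show $L(A,\R)\models\ad^+$. Let $R$ be the set of pairs $(x,y)$ such that $y$ is not ordinal definable from $A$ and $x$ in $L(A,\R)$. By Lemma \ref{LemmaModelGame}, $R\in\Gamma$. By the argument of Kechris and Solovay, $R$ is not Suslin in $L(A,\R)$. Indeed, its domain is $\R$ by $\ad$, and a uniformizing function would be ordinal definable from $A$ and some $x$, and would fail at $x$.

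So Lemma \ref{LemmaScale}, applied to $R$, gives a set $A'\in\Gamma\setminus L(A,\R)$. Choose $A''\in\Gamma$ such that $L(A'',\R)$ contains $A$ and satisfies that $A'$ is Suslin. By Wadge's lemma in $L(A'',\R)$, every set of reals of $L(A,\R)$ is a continuous preimage of $A'$, and so is Suslin in $L(A'',\R)$. Theorem \ref{TheoremADplus} applies; all these models satisfy $\dc$ because $V$ satisfies Choice.

Finally, by Lemma \ref{LemmaScale}, each set in $\Gamma$ is Suslin and co-Suslin in $L(A,\R)$ for some $A\in\Gamma$.
\endproof

\section{Woodin cardinals from determinacy}\label{SectMice}
Fix a nonzero $\alpha<\zeta$ and a real $z$ coding $\theta$ and $\alpha$. In this section and the next, all premice are over $z$. A premouse is \emph{large} if it has $\theta$ Woodin cardinals and $\alpha$ cardinals above them. It is \emph{small} if none of its proper initial segments is large. Since $\theta$ and $\alpha$ lie below all critical points, smallness is preserved by iteration.

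\begin{lemma}\label{LemmaSmall}
Let $P$ be small.
\begin{enumerate}
\item If $\delta<\gamma$ is Woodin in $P\|\gamma$ and $P$ has an extender indexed at $\gamma$, then its critical point is greater than $\delta$. That is, $P$ is tame.
\item If a set of ordinals of order-type $\theta$, with supremum $\lambda<\gamma$, consists of Woodin cardinals of $P\|\gamma$, then $P$ has no extender indexed in $[\lambda,\gamma]$.
\end{enumerate}
\end{lemma}
\proof
Let $\kappa$ be the critical point of an offending extender. Then $P|\kappa\models\zfc$, and $\theta$ and $\alpha$ are countable there. In (1), the usual reflection shows that $\kappa$ is a limit of Woodin cardinals of $P|\kappa$. In (2), the index is not $\lambda$, since $P\|\lambda$ has no largest cardinal, and so $\kappa$ is above the given Woodin cardinals by (1). In both cases $P|\kappa$ is large.
\endproof

\begin{definition}
Let $\mathcal N$ be a passive premouse of height $\eta$. A \emph{candidate over $\mathcal N$} is a countable, sound, small premouse $P$ such that $P|\eta=\mathcal N$ and $\eta$ is Woodin in $P$ but not in $J(P)$. We let $X(P)$ be the least subset of $\eta$ in $J(P)$ witnessing this failure. A candidate is \emph{certified} if it has an $\omega_1$-iteration strategy in some inner model of $\ad$ containing $\R$.
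\end{definition}

\begin{lemma}\label{LemmaComparison}
There is $W\in\Gamma$ with the following property. Suppose $p$ and $r$ code distinct candidates $P$ and $R$ over the same premouse. If $P$ is certified, then $(p,r)\in W$. If $R$ is certified, then $(p,r)\notin W$.
\end{lemma}

We postpone the proof to the next section. Granting it, we can prove that (1) implies (2) in Theorem \ref{TheoremLevels}.

\begin{lemma}\label{LemmaLarge}
There is a countably iterable large premouse.
\end{lemma}
\proof
Suppose not. Let $A$ be the set of pairs $(u,n)$ such that $u$ codes a premouse $\mathcal N$ with universe $\N$ and there is a code $p$ of a candidate $P$ over $\mathcal N$ for which:
\begin{enumerate}
\item $(p,r)\in W$ whenever $r$ codes a candidate over $\mathcal N$ other than $P$;
\item $n$ represents an element of $X(P)$.
\end{enumerate}
This set is projective in $W$, so $A\in\Gamma$. If there is a certified candidate $Q$ over $\mathcal N$, then, by Lemma \ref{LemmaComparison}, $Q$ is the only candidate satisfying (1). In that case, the section $A_u$ codes $X(Q)$.

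Apply Theorem \ref{TheoremCapture} to $A$ and $z$, inside a model given by Theorem \ref{TheoremGamma}, to obtain $N,\delta,T,U$. Consider the construction of Theorem \ref{TheoremConstruction}. Its levels are countably iterable, by strategies in that model. By our assumption they are all small, and hence tame. So we obtain $\mathcal M$ of height $\delta$. As $\mathcal M$ is small and satisfies $\zfc$, it has fewer than $\theta$ Woodin cardinals, and these are bounded in $\delta$.

In $N$, choose a sufficiently elementary $V_\xi$ containing these objects, and an elementary embedding $\pi:\bar N\to V_\xi^N$ with them in its range, such that $\bar N\in V^N_\delta$ is transitive, $\pi$ has critical point $\eta$, $\pi(\eta)=\delta$, and $V_\eta^N\subseteq\bar N$. We can take $\eta$ above all Woodin cardinals of $\mathcal M$. Then $\eta$ is a cardinal of $\mathcal M$ and $\pi(\mathcal M|\eta)=\mathcal M$. Let $Q$ be the longest initial segment of $\mathcal M$ in which $\eta$ is Woodin. It is a certified candidate over $\mathcal M|\eta$.

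Let $\pi(\bar T,\bar U)=(T,U)$ and let $g\subseteq\coll(\omega,\eta)$ be $N$-generic. The projections of $\bar T$ and $\bar U$ are complementary in $\bar N[g]$, and they are contained in $p[T]$ and $p[U]$. Thus $\bar T$ defines $A\cap\bar N[g]$ in $\bar N[g]$. This model contains a code of $\mathcal M|\eta$, so it contains $X(Q)$. Using two mutually generic filters, we conclude that $X(Q)\in\bar N$.

The proper initial segments of $X(Q)$ are in $\mathcal M|\eta$, because $\eta$ is a cardinal of $\mathcal M$. By the last assertion of Theorem \ref{TheoremConstruction}, pulled back by $\pi$, some $\kappa<\eta$ is $X(Q)$-strong up to $\eta$ via extenders of $\mathcal M|\eta$. This contradicts the definition of $X(Q)$.
\endproof

\section{Proof of Lemma \ref{LemmaComparison}}\label{SectComparison}
We begin with the Borel condition which ends the game. The idea, due to Friedman \cite{Fr71} and Martin \cite{Ma}, is that the ordinals of two models with few cardinals can be matched by a recursion of fixed countable length. Below, $\mathfrak A$ and $\mathfrak B$ are possibly illfounded $J$-structures with standard natural numbers, presented with universe $\N$. We identify wellfounded parts with transitive sets.

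\begin{lemma}\label{LemmaFriedman}
Let $\beta<\zeta$. There is a set $C_\beta\in\B$ of triples $(\mathfrak A,\mathfrak B,h)$ with the following properties. Suppose that all ordinals below $\lambda\geq\omega$ are in both wellfounded parts, and that $h\subseteq\N^2$ matches their two copies.
\begin{enumerate}
\item If $\mathfrak B$ is wellfounded, then $(\mathfrak A,\mathfrak B,h)\notin C_\beta$.
\item Suppose $\mathfrak A$ is wellfounded and $\mathfrak B$ is not. If every standard ordinal $\xi\geq\lambda$ of $\mathfrak B$ belongs to a common initial segment of $\mathfrak A$ and $\mathfrak B$ with fewer than $\beta$ cardinals above $\lambda$, then $(\mathfrak A,\mathfrak B,h)\in C_\beta$.
\end{enumerate}
\end{lemma}
\proof
We define increasing relations $\approx_i$ between ordinals of $\mathfrak A$ and of $\mathfrak B$, with ${\approx_0}=h$. For $i>0$, put $\xi\approx_i\xi'$ if $\xi\approx_{<i}\xi'$, or if there are surjections $f:\mu\to\xi$ in $\mathfrak A$ and $f':\mu'\to\xi'$ in $\mathfrak B$ such that $\approx_{<i}$ restricts to an order isomorphism $k:\mu\to\mu'$ and
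\[f(a)<f(b)\iff f'(k(a))<f'(k(b))\qquad(a,b<\mu).\]
Let $\approx$ be $\approx_{1+\beta}$. Each step adds a bounded number of number quantifiers, so $\approx$ has Borel rank below $\beta+\omega$. Let $C_\beta$ say that the set of ordinals of $\mathfrak B$ not matched by $\approx$ is nonempty and has no least element. Then (1) is clear.

Matched ordinals have isomorphic sets of predecessors. So, in (2), only standard ordinals are matched, and only with themselves. It suffices to show that all of them are. Let $K$ be a common initial segment, let $\xi\in K$, and let $i$ be the order-type of the cardinals of $K$ in $(\lambda,\xi]$. Choose in $K$ a surjection onto $\xi$ from its cardinality $\mu$. If $i=0$, then $\mu\leq\lambda$. Otherwise, every ordinal below $\mu$ has a smaller value of $i$. By induction, $\xi\approx_{1+i}\xi$.
\endproof

For a real $x\geq_Tz$, let $\mathfrak L(x)$ be the least level of $L[x]$ satisfying the theory $\zfc^-$ + ``$\aleph_{\alpha+3}$ exists.''

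\begin{lemma}\label{LemmaLastBlock}
For each formula $\varphi$, there is a game of length $\omega$, with payoff in $\B$ uniformly in $x\geq_Tz$, which is won by Player I if $\mathfrak L(x)\models\varphi(x)$ and by Player II otherwise.
\end{lemma}
\proof
The players produce $\omega$-models $\mathfrak A$ and $\mathfrak B$, with their satisfaction relations. Each must satisfy the above theory, $V=L[x]$, and ``no level satisfies the theory.'' In addition, $\mathfrak A$ must satisfy $\varphi(x)$ and $\mathfrak B$ must satisfy $\lnot\varphi(x)$. Player I wins if she obeys these rules and either Player II does not or $(\mathfrak A,\mathfrak B,h)\in C_{\alpha+5}$, where $h$ matches the natural numbers.

If $\mathfrak L(x)\models\lnot\varphi(x)$, Player II wins by playing $\mathfrak L(x)$. Otherwise Player I plays it. Any legal $\mathfrak B$ is then illfounded, and its standard levels are proper levels of $\mathfrak L(x)$. In none of these does $\aleph_{\alpha+4}$ exist, by minimality. So Lemma \ref{LemmaFriedman}(2) applies.
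\endproof

Now fix distinct candidates $P$ and $R$ over a premouse of height $\eta$. We consider \emph{coiterations} $(\T,\U)$ of $P$ and $R$: padded normal trees, formed by iterating away the least disagreement, with arbitrary choices of cofinal wellfounded branches. Let $\gamma_\xi$ be the index of the disagreement at stage $\xi$. By tameness, all critical points are above $\eta$, so $\eta$ is Woodin in all the models. Both $P$ and $R$ are sound and project to $\eta$ or below. We use the following standard facts, whose proofs involve only the given trees and no iterability; see \cite[\S3 and Theorems 6.10, 6.12]{St10}.
\begin{enumerate}
\item[(a)] Every model produced by using at least one extender is unsound.
\item[(b)] At no stage is one of the two models an initial segment of the other. No coiteration has length $\omega_1+1$.
\item[(c)] Let $b$ be a cofinal wellfounded branch of one of the trees, of limit length and not eventually padded. Let $Q$ be the longest initial segment of its model $M_b$ in which the supremum of the indices is Woodin. Then $b$ is the only cofinal branch $c$, wellfounded or not, such that $Q$ is an initial segment of $M_c$.
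\end{enumerate}
For the first part of (b), note that if both sides have moved, the models are unsound, and so could only be equal; the usual argument with cores then gives compatible extenders on the two sides. A side which has not moved has as its model a candidate. This is neither equal to an unsound model nor a proper initial segment of a model in which $\eta$ is Woodin. For (c), if $Q=M_c$, then $Q=M_b$ by (a), and Theorem 6.12 of \cite{St10} applies. Otherwise $Q$ is sound, so $J(Q)$ is contained in both wellfounded parts, and Theorem 6.10 applies.

For a limit stage $\nu$, let $\delta_\nu=\sup_{\xi<\nu}\gamma_\xi$, and let $\mathcal N_\nu$ be the common part of the models below $\delta_\nu$. Let $Q^\T_\nu$ and $Q^\U_\nu$ be the longest initial segments of the two models at stage $\nu$ in which $\delta_\nu$ is Woodin. Call $\nu$ a \emph{splitting} if $Q^\T_\nu\neq Q^\U_\nu$.

\begin{lemma}\label{LemmaSplitting}
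Let $\nu$ be a splitting, let $\delta=\delta_\nu$, and let $\xi\geq\nu$ be a stage of the coiteration. Then $\delta$ is Woodin in the common passive part of height $\gamma_\xi$, and the extenders used at stage $\xi$ have critical point above $\delta$. If one side has used an extender at a stage in $[\nu,\xi)$, then $\delta$ is Woodin in its model at stage $\xi$.
\end{lemma}
\proof
By induction on $\xi$, we also show that $\gamma_\xi$ lies within the longest initial segments $Q$ and $Q'$ of the two models in which $\delta$ is Woodin.

Suppose that $\T$, say, has used an extender since $\nu$. The first one had index within $Q^\T_\nu$. If $Q^\T_\nu$ is a proper initial segment of the model at stage $\nu$, it defines a new subset of $\delta$. So any extender applied to that model since $\nu$ was applied to an initial segment of $Q^\T_\nu$. Ultrapowers and direct limits with critical points above $\delta$ add no subsets of $\delta$. This proves the last assertion.

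If $Q$ is a proper initial segment of $Q'$, then $\delta$ is Woodin in $J(Q)$. So $Q$ is the whole model on its side, contrary to (b). The symmetric case is the same. If $Q=Q'$, then $\xi>\nu$, so one side has moved since $\nu$. On that side $Q$ is the whole model, again contrary to (b). Hence $Q$ and $Q'$ disagree, and $\gamma_\xi$ lies within both. The claim about critical points follows from tameness.
\endproof

In particular, on each side, all models after a splitting lie above the model at that splitting in the tree order.

We can now describe the \emph{comparison game}. It is played in rounds. In each round, each player produces a real coding a \emph{list}: a countable function which assigns branches to coiterations of limit length. A real which is not a code counts as the empty list. A referee then continues the coiteration built in the previous rounds. At limit stages, the referee takes the branch of $\T$ from Player I's list and the branch of $\U$ from Player II's. A player \emph{defaults} if that player's list fails to supply a cofinal wellfounded branch, or if an ultrapower on that player's side is illfounded. The first to default loses; if both default at once, Player I loses. The round ends as soon as a new splitting is reached. Since the lists are countable, every round ends with a splitting or a default. The referee's work is absolute to any transitive model of $\zfc^-$ containing a real which codes the moves.

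\begin{lemma}\label{LemmaHonest}
Suppose $P$ is certified by a strategy $\Sigma$. Player I can play any countable number of rounds so that she never defaults and $\T$ follows $\Sigma$. The same holds for Player II if $R$ is certified.
\end{lemma}
\proof
At the start of a round, Player I predicts its course. She continues the coiteration, using $\Sigma$ for $\T$. At a limit stage, she chooses the cofinal wellfounded branch of $\U$ for which the stage is not a splitting. By (c), there is at most one. She stops if there is none, or if an ultrapower in $\U$ is illfounded.

The prediction is definable in a model of $\ad$ containing $\Sigma$. If it lasted $\omega_1$ stages, both trees would have cofinal branches, because $\omega_1$ is measurable in that model. This contradicts (b). So she can list the choices of $\Sigma$ at all limit stages of the prediction, including the last stage if it is a limit. The referee follows the prediction until Player II defaults or a splitting occurs, so her list suffices.
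\endproof

Call a player \emph{honest} if that player's model is certified and the player follows Lemma \ref{LemmaHonest}. We complete the game to one with $\theta$ blocks and payoff in $\B$, uniformly in the codes $p$ and $r$, which an honest player wins. The set $W$ of pairs $(p,r)$ for which Player I wins is then as desired.

\medskip\noindent\emph{Case 1: $\theta$ is a limit.}
The game has $\theta$ rounds, and each takes three blocks; note that $3\cdot\theta=\theta$. In the first block, the lists are played. In the second, Player I plays an $\omega$-model of $\zfc^-$, with its satisfaction relation, which contains a real coding $p,r,z$ and all earlier moves. In the third, Player II may play a descending sequence through that model. Player I loses if she fails to give a model or if it is so refuted. Otherwise, the outcome of the round is read off from her model. An honest Player I plays wellfounded models, and an honest Player II refutes illfounded ones. So the outcomes are correct if either player is honest.

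Suppose that nobody loses during the $\theta$ rounds. We then have splittings $\nu_i$, for $i<\theta$, which are cofinal in the coiteration. Let $\lambda=\sup_i\delta_{\nu_i}$. Each tree has a unique cofinal branch, namely the one through the splittings. Player I wins if the branch of $\U$ drops infinitely often. If that branch drops finitely often and the branch of $\T$ does not, Player II wins. Otherwise, let $P_\infty$ and $R_\infty$ be the direct limits, and let $h$ match their ordinals below $\lambda$. Player I wins if $(P_\infty,R_\infty,h)\in C_\alpha$.

Each of Player I's models contains the codes of the earlier ones, and so provides the identifications among them. Thus everything except $C_\alpha$ is arithmetical in the run and $p,r,z$, and the payoff is in $\B$.

If Player II is honest, then $R_\infty$ exists and is wellfounded, so he wins by Lemma \ref{LemmaFriedman}(1). Suppose Player I is honest. Then $P_\infty$ exists and is wellfounded, and we may assume $R_\infty$ exists. If $R_\infty$ were wellfounded, we would have a further stage of the coiteration, at which the models disagree, by (b). By Lemma \ref{LemmaSplitting}, all $\delta_{\nu_i}$ would be Woodin in the common part below the disagreement. The extender there would contradict Lemma \ref{LemmaSmall}(2). So $R_\infty$ is illfounded. In particular, $\U$ uses extenders cofinally often, so $\eta$ and all $\delta_{\nu_i}$ are Woodin in $R_\infty$.

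Let $K$ be a level of $R_\infty$ of standard height greater than $\lambda$. It is the image of a proper initial segment of a model of $\U$. Hence it is a small premouse which is not large. By Lemma \ref{LemmaSmall}(2), it has no extenders above $\lambda$, and it has fewer than $\alpha$ cardinals above $\lambda$. The same lemma shows that $P_\infty$ does not disagree with $K$. If $P_\infty$ were a proper initial segment of $K$, it would be sound, and so equal to $P$ by (a). But $\eta$ is Woodin in $K$ and not in $J(P)$. Therefore $K$ is an initial segment of $P_\infty$, and Player I wins by Lemma \ref{LemmaFriedman}(2).

\medskip\noindent\emph{Case 2: $\theta=\rho+1$.}
The game has $\rho$ rounds of one block each. Let $x$ code $p,r,z$ and these moves. Inside $\mathfrak L(x)$, the referee works out the $\rho$ rounds. If nobody has defaulted, the referee continues the coiteration without lists, choosing on each side the least cofinal wellfounded branch in $\mathfrak L(x)$. A player now defaults if there is no such branch, or if an ultrapower on that player's side is illfounded. By (b), applied in $\mathfrak L(x)$, somebody defaults by stage $\omega_1^{\mathfrak L(x)}$. In the last block, the players play the game of Lemma \ref{LemmaLastBlock} for the statement ``Player II is the one who loses by default.''

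It suffices to show that an honest player never defaults. Say it is Player I, with strategy $\Sigma$. We check that the referee keeps following $\Sigma$ after the $\rho$ rounds. Let $\nu\leq\omega_1^{\mathfrak L(x)}$ be a later limit stage. We may assume that $\T\rest\nu$ is not eventually padded. Let $b'$ be any cofinal wellfounded branch of it, and let $Q(b')$ be the corresponding value of $Q^\T_\nu$.

By Lemma \ref{LemmaSplitting}, the $\rho$ splittings give Woodin cardinals of $\mathcal N_\nu$. If $Q(b')\neq\mathcal N_\nu$, these together with $\delta_\nu$ are $\theta$ Woodin cardinals of $Q(b')$. By Lemma \ref{LemmaSmall}(2), $Q(b')$ is a level of $L(\mathcal N_\nu)$. Any two such levels are comparable. So, by (c), the branch $b$ chosen by $\Sigma$ is the only cofinal wellfounded branch.

The proper levels of $Q(b)$ have fewer than $\alpha$ cardinals above $\delta_\nu$, whereas $\delta_\nu\leq\omega_1^{\mathfrak L(x)}$ and $\aleph_{\alpha+3}$ exists in $\mathfrak L(x)$. Hence $Q(b)\in\mathfrak L(x)$. By (c), $b$ is the unique solution of a $\Sigma^1_1$ condition in any code for $\T\rest\nu$ and $Q(b)$. It therefore lies in every generic extension of $\mathfrak L(x)$ in which these are countable, and so in $\mathfrak L(x)$. Thus the referee chooses $b$. This completes the proof of Lemma \ref{LemmaComparison}.\qed

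\section{Determinacy from Woodin cardinals}\label{SectDet}
We no longer assume any determinacy. Lemma \ref{LemmaNames} below is essentially Neeman's theorem on games of fixed countable length \cite[Chapter 2]{Ne04}. His proof takes place in models of a large fragment of $\zfc$, and uses levels $V_\gamma$ far above the last Woodin cardinal. Our models do not have these levels, so we give a proof which avoids them.

Fix countable ordinals $\theta$ and $\alpha$. Let $M\models\zfc^-$ be a countably iterable premouse with $\theta$ Woodin cardinals, with supremum $\lambda$, in which $\lambda^{+\alpha+8}$ exists. Fix a strategy for $M$. An \emph{iteration} is a countable stack of nondropping normal trees by this strategy, and each iterate is equipped with the tail strategy. A \emph{model above $\mu$} is a structure $N=M'[g]$, where $M'$ is an iterate of $M$ and $g$ is generic for a poset of size at most $\mu$ in $M'$. Iterations of $M'$ with critical points above $\mu$ lift to $N$. The Woodin cardinals above $\mu$ remain Woodin in $N$, as witnessed by the lifted extenders. We only use Woodin cardinals up to the image of $\lambda$. An iteration \emph{acts in $(\mu,\delta)$} if its critical points are above $\mu$ and its extenders lie below the images of $\delta$.

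\begin{lemma}\label{LemmaOneWoodin}
Let $N$ be a model above $\mu$, let $\delta>\mu$ be Woodin in $N$, and let $T\in V_\mu^N$ be a game tree of height $\omega$ without terminal nodes. Let $\dot A\in N$ be a $\coll(\omega,\delta)$-name for a subset of $[T]$. One of the players, specified by a fixed formula over $N$, has the following property.

For each generic surjection $e:\omega\to V^N_{\delta+1}$, the player has a strategy $\sigma$ in $T$, uniformly definable in $N[e]$. For every run $r\in V$ by $\sigma$, there are an iteration $j:N\to N'$ acting in $(\mu,\delta)$ and an $N'$-generic $h\subseteq\coll(\omega,j(\delta))$ such that $r\in N'[h]$, and $r\in j(\dot A)[h]$ if, and only if, the player is Player I.
\end{lemma}

The proof is given in the next section. We apply the lemma to games whose moves are names for sets of runs of shorter games. This is a variant of Blass' device \cite{Bl75} of letting a player move by announcing a strategy.

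Write each length $\Lambda=\omega\cdot(1+\rho)$, for $\rho\leq\theta$, as a sum $\sum_{n<\omega}\Lambda_n$ of shorter \emph{pieces}:
\begin{enumerate}
\item if $\rho=0$, then $\Lambda_n=2$ for all $n$;
\item if $\rho=\rho'+1$, then $\Lambda_0=\omega\cdot(1+\rho')$ and $\Lambda_n=2$ for $n>0$;
\item if $\rho$ is a limit, write $\rho=\sum_n(\rho_n+1)$ and let $\Lambda_n=\omega\cdot(1+\rho_n)$.
\end{enumerate}
We consider models which contain a real coding these choices; no parameter is needed for $\rho=0$. The length $\omega\cdot(1+\rho)$ will use $\rho+1$ Woodin cardinals, and the length $2$ will use none. In each of the three cases, the pieces of $\omega\cdot(1+\rho)$ together use exactly $\rho$.

Given a model $N$ above $\mu$, let $\delta(\mu,\Lambda)$ be the last of the first $\rho+1$ Woodin cardinals above $\mu$. A \emph{name} is a canonical $\coll(\omega,\delta(\mu,\Lambda))$-name for a subset of $\N^\Lambda$, and $\lnot\dot A$ is the name for the complement of $\dot A$. For $\Lambda=2$, put $\delta(\mu,2)=\mu$ and use the trivial forcing. A player \emph{can force} $\dot A$ if that player has a strategy in the game of length $\Lambda$, in $V$, such that for each run $y$ by it there are an iteration $j:N\to N'$ acting in $(\mu,\delta(\mu,\Lambda))$ and an $N'$-generic $g$ with $y\in j(\dot A)[g]$.

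\begin{lemma}\label{LemmaNames}
Let $\Lambda$ be $2$ or $\omega\cdot(1+\rho)$. In each model above $\mu$ in which $\delta(\mu,\Lambda)$ exists, there is a uniformly definable set $\W(\mu,\Lambda)$ of names such that Player I can force $\dot A$ if $\dot A\in\W(\mu,\Lambda)$, and Player II can force $\lnot\dot A$ otherwise.
\end{lemma}

This is trivial for $\Lambda=2$, and the rest is proved by induction on $\rho$. Suppose it holds for the pieces of $\Lambda=\omega\cdot(1+\rho)$. Let $N$ be a model above $\mu$ with at least $\rho$ Woodin cardinals above $\mu$. Put $\mu_0=\mu$ and $\mu_{n+1}=\delta(\mu_n,\Lambda_n)$. Let $\mathbb P_n$ be the forcing associated with $(\mu_n,\Lambda_n)$, and let $\mathbb P$ be the finite-support product. Given a generic $G=\prod_nG_n$, let $\W_n$ be the set $\W(\mu_n,\Lambda_n)$ of $N[G\rest n]$. We define a game tree $T\in N[G]$:
\begin{align*}
\begin{array}{c|ccccc}
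I&\dot A_0&&\dot A_1&&\dots\\
II&&g_0,y_0&&g_1,y_1&\dots
\end{array}
\end{align*}
Here $\dot A_n\in\W_n$, the generic $g_n$ differs from $G_n$ in finitely many places, and $y_n\in\dot A_n[g_n]$. A run $r$ determines $y(r)=y_0{}^\frown y_1{}^\frown\cdots\in\N^\Lambda$.

The tree has no terminal nodes. Indeed, no player can force a name which is forced to be empty. So $\W_n$ contains the name for all sequences, and each member of $\W_n$ is nonempty under some finite variant of $G_n$.

\begin{lemma}\label{LemmaTransfer}
Let $\mathbb Q\in N$ be a poset. Suppose $q\in\mathbb P\times\mathbb Q$ forces that $\dot\sigma$ is a strategy for one of the players in $T$. That player has a strategy in the game of length $\Lambda$ such that, for each run $y$ by it, there are an iteration $j:N\to N'$ acting in $(\mu,\sup_n\mu_n)$, an $N'$-generic $G\times K$ containing $j(q)$, and a run $r\in V$ by $j(\dot\sigma)[G\times K]$ with $y(r)=y$.
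\end{lemma}
\proof
We suppress the iteration maps when applied to $\mathbb P,\mathbb Q,\W_n$ and $\dot\sigma$. After $n$ pieces have been played, we will have an iterate $N_n$ of $N$, an $N_n$-generic $G\rest n$, a position $r_n\in N_n[G\rest n]$ after $n$ rounds of $T$ which yields the moves played so far, and a condition $q_n$. The first $n$ coordinates of $q_n$ are in $G\rest n$. Its remaining part, the \emph{tail}, forces over $N_n[G\rest n]$ that $r_n$ is consistent with $\dot\sigma$. We start with $q_0=q$.

At step $n$, first strengthen $q_n$, keeping its first $n$ coordinates in $G\rest n$, to meet one dense set of $N_n$. By bookkeeping, we arrange that an image of each dense set of each $N_m$ is eventually met.

Suppose the player is Player I. Strengthen the tail to decide the next move $\dot A\in\W_n$ of $\dot\sigma$. She plays the next piece so as to force $\dot A$. This gives $i:N_n[G\rest n]\to N_{n+1}[G\rest n]$, a generic $g$, and $y_n\in i(\dot A)[g]$. Let $G_n$ be a finite variant of $g$ containing the $n$th coordinate of $q_{n+1}=i(q_n)$. Extend $r_n$ by the moves $i(\dot A)$ and $(g,y_n)$.

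Suppose the player is Player II. In $N_n[G\rest n]$, define a name $\dot C$ as follows. We put $y\in\dot C[g]$ if there are a name $\dot A\in\W_n$, a finite variant $G_n$ of $g$ containing the $n$th coordinate of $q_n$, and a strengthening of the later coordinates of $q_n$ which forces over $N_n[G\rest n][G_n]$ that $\dot\sigma$ answers $\dot A$ at $r_n$ by $(g,y)$. Then $\lnot\dot C\notin\W_n$. For otherwise Player I could play $\lnot\dot C$, and the answer $(g,y)$ in any generic extension containing $q_n$ would have $y$ both in and out of $\dot C[g]$. So Player II can force $\dot C$, and he does. This gives $i$, $g$, and $y_n\in i(\dot C)[g]$. The witnesses to this membership provide $G_n$, $r_{n+1}$, and $q_{n+1}\leq i(q_n)$.

In both cases, later iterations have critical points above $G_n$ and $r_{n+1}$. Let $N'$ be the direct limit of the $N_n$, which is an iterate of $N$. The images of the $q_n$ generate an $N'$-generic filter $G\times K$, whose $n$th coordinate is $G_n$. By elementarity, $r=\bigcup_nr_n$ is as required.
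\endproof

\proof[Proof of Lemma \ref{LemmaNames}]
Let $\delta=\delta(\mu,\Lambda)$, which is the first Woodin cardinal above all $\mu_n$. Fix an isomorphism between the completions of $\mathbb P\times\coll(\omega,\delta)$ and $\coll(\omega,\delta)$. It converts generic pairs $(G,h)$ into generics $h^*$. Given a name $\dot A$, let $\dot A'\in N[G]$ be the $\coll(\omega,\delta)$-name for $\{r\in[T]:y(r)\in\dot A[h^*]\}$. Put $\dot A\in\W(\mu,\Lambda)$ if some condition of $\mathbb P$ forces that Lemma \ref{LemmaOneWoodin}, applied in $N[G]$ to $T$ and $\dot A'$, specifies Player I. If there is no such condition, it is forced that Player II is specified. This defines the sets $\W$ by a recursion on $\rho$ inside $N$, simultaneously for its extensions by finite products of these collapses.

Let $\mathbb Q=\coll(\omega,\delta^+)$, which adds a surjection $e$ as in Lemma \ref{LemmaOneWoodin}, and let $\dot\sigma$ name the resulting strategy. The specified player follows Lemma \ref{LemmaTransfer}, starting from a suitable condition. For each run $y$, we get $N'$, $G$, and $r$ with $y(r)=y$. Now apply the conclusion of Lemma \ref{LemmaOneWoodin} to $N'[G]$ and $r$. We obtain a further iterate and a generic $h$ such that, evaluated at $h^*$, the image of $\dot A$ contains $y$ if the player is Player I, and the image of $\lnot\dot A$ contains $y$ if the player is Player II.
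\endproof

For Borel payoff, Martin's theorem takes the place of the last Woodin cardinal.

\begin{lemma}\label{LemmaBorel}
Let $B\subseteq\N^{\omega\cdot(1+\theta)}$ be $\SIGMA^0_\alpha$, and let $x$ code $\theta$, $\alpha$, $B$, and the decompositions into pieces. If $x\in M$, or if $\theta$ is infinite, then the game with payoff $B$ is determined.
\end{lemma}
\proof
If $x\in M$, let $N=M$ and $\mu=\omega$. If $\theta$ is infinite, apply Lemma \ref{LemmaNames} to $M$ with $\Lambda=\omega$. Player I cannot force the empty name, so Player II can force the name for all reals. Letting Player I play $x$, we obtain a model $N$ containing $x$ which is above its first Woodin cardinal $\mu$. Since $1+\theta=\theta$, it still has $\theta$ Woodin cardinals above $\mu$. In either case, let $\lambda$ now be the supremum of the first $\theta$ of these; $\lambda^{+\alpha+8}$ exists in $N$.

The pieces of $\omega\cdot(1+\theta)$ use $\theta$ Woodin cardinals, so we can form $\mathbb P$ and $T$. In $N[G]$, the moves of $T$ form a set of size at most $\lambda^{++}$, and the Generalized Continuum Hypothesis holds above $\lambda$. The map $r\mapsto y(r)$ is continuous. So, by Martin's theorem in $N[G]$, the game on $T$ with payoff $\{r:y(r)\in B\}$ is determined. Choose $q$ and $\dot\sigma$ such that $q$ forces that $\dot\sigma$ is winning for, say, Player I. Let her follow Lemma \ref{LemmaTransfer}, with $\mathbb Q$ trivial.

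Given a run $y$, we get $N'$, $G$, and a run $r$ by $j(\dot\sigma)[G]$ with $y(r)=y$. The complement of $B$ is analytic in $x$. Consider the tree of attempts to build a run by $j(\dot\sigma)[G]$ together with a witness that its image is outside $B$. This tree is wellfounded in $N'[G]$, hence in $V$. So $y\in B$. The case of Player II is symmetric.
\endproof

Suppose that (2) of Theorem \ref{TheoremLevels} holds and $\alpha<\zeta$. Cutting a model with $\alpha+10$ cardinals above its Woodin cardinals at $\lambda^{+\alpha+9}$ gives a model $M$ as above, so Lemma \ref{LemmaBorel} yields (1). The converse is Lemma \ref{LemmaLarge}. This proves Theorem \ref{TheoremLevels}, and with it Theorem \ref{TheoremMain}.

For Corollary \ref{CorollaryMain}, take a countably iterable model of $\zfc$ with $\theta$ Woodin cardinals and iterate its least measure $\alpha+1$ times. The result is countably iterable and its height exceeds $\alpha$, so it satisfies ``$V_{\lambda+\alpha}$ exists.'' Both assertions now follow from Theorem \ref{TheoremMain}.

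\section{Proof of Lemma \ref{LemmaOneWoodin}}\label{SectOneWoodin}
We follow Neeman's auxiliary games \cite{Ne04,Ne10}, which rest on the one-step lemma of Martin and Steel \cite{MaSt89}. The difference is that types are defined by a recursion over $V_{\delta+1}$.

Work in $N$, and take $\coll(\omega,\delta)$ to be $\delta^{<\omega}$. A \emph{node} is a sequence $s=(\dot r,D_1,\dots,D_k)$, where $\dot r$ is a nice name for a branch through $T$ and each $D_i$ is open dense. We code nodes as elements of $V_{\delta+1}$. A condition $p$ \emph{fits} $s$ at a position $\bar r\in T$ if it belongs to all $D_i$ and forces that $\dot r$ extends $\bar r$ and belongs to $\dot A$.

Let $\mathbb E$ consist of the lifts of the total extenders on the sequence below $\delta$ with critical point above $\mu$, and let $F=\{(p,\dot r):p\Vdash\dot r\in\dot A\}$. By recursion on $\gamma$, define $t(\gamma,s)\subseteq V_\delta$ to be the set of pairs $(\varphi,a)$, with $a\in V_\delta$, such that
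\[(V_{\delta+1};\in,\mathbb E,F,R_\gamma,S_\gamma)\models\varphi(a,s),\]
where
\[R_\gamma=\{(s',t(\beta,s')):\beta<\gamma\},\qquad S_\gamma=\{(s',t(\beta,s')):\beta+1=\gamma\}.\]
There are at most $\delta^{++}$ functions of the form $t(\gamma,\cdot)$. So we can fix limit ordinals $\nu_0<\nu_1<\delta^{+3}$ with $t(\nu_0,\cdot)=t(\nu_1,\cdot)$.

Say that $\kappa<\delta$ \emph{reflects} $t\subseteq V_\delta$ if for each $\tau<\delta$ there is $E\in\mathbb E$, with critical point $\kappa$ and support greater than $|V_\tau|$, such that $i_E(t\cap V_\kappa)\cap V_\tau=t\cap V_\tau$. This is first-order over $(V_{\delta+1};\in,\mathbb E)$. Since $\delta$ is Woodin, each $t$ is reflected by unboundedly many $\kappa$. A \emph{type} is a pair $(\kappa,a)$ with $\kappa<\delta$ and $a\subseteq V_\kappa$. The pair $(\gamma,s)$ \emph{realizes} it if $\kappa$ reflects $t(\gamma,s)$ and $a=t(\gamma,s)\cap V_\kappa$.

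We define a game $G_I$. In each round, the players first make one move each in $T$, reaching a position $\bar r$. Then Player I either passes or makes a \emph{challenge} $(l,p,u)$. Here $p$ is a condition and $u=(\kappa,b)$ is a type, with $\kappa$ above $\mu$, the rank of $p$, and the ranks of all earlier responses. There must be a \emph{witness} $(\gamma,s)$ which realizes $u$, such that $p$ fits $s$ at $\bar r$ and one of the following holds:
\begin{enumerate}
\item $l$ is the symbol ``new,'' $\gamma=\nu_0$, and $s$ has no dense sets;
\item $l$ is the number of an earlier challenge, $p$ extends the condition $p_l$ of that challenge, and $(\gamma+1,s)$ realizes the type $w_l$ of the response to it.
\end{enumerate}
Player II must answer a challenge with a \emph{response}, consisting of a type $w$ and an ordinal below $\delta$. For every $(\gamma,s)$ realizing $u$, there must be $\beta$ and an open dense $D$ such that $\beta+1<\gamma$ and $(\beta+1,s^\frown D)$ realizes $w$. Player I wins if Player II is ever unable to respond. The game $G_{II}$ is defined in the same way from the name for $[T]\setminus\dot A$, with Player II challenging and Player I responding.

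\begin{sublemma}
Player I wins $G_I$ or Player II wins $G_{II}$.
\end{sublemma}
\proof
Otherwise, by open determinacy, the responding player has a winning strategy in each game. Fix a surjection $c:\delta\to V_\delta$. Given $g\in\delta^\omega$, play the two strategies against each other in $T$. In round $n$ of each game, make the challenge $c(g(n))$ if it is legal, and pass if it is not. Let $\dot r$ name the branch through $T$ obtained from a generic $g$. The position reached in round $n$ depends only on $g\rest n$.

By symmetry, suppose that some $p^0$ forces $\dot r\in\dot A$. Put $s^0=(\dot r)$ and $\gamma^0=\nu_0$. Suppose we have $p^k$, of length $n$, which lies in the dense sets of $s^k$. Choose a large $\kappa$ reflecting $t(\gamma^k,s^k)$. Then $p^k$ and the type of $(\gamma^k,s^k)$ at $\kappa$ form a legal challenge in round $n$ of $G_I$, where $l$ is ``new'' if $k=0$, and otherwise points to the challenge made at step $k-1$. Append to $p^k$ an ordinal coding this challenge. The response provides $\gamma^{k+1}$ and $D$ such that $\gamma^{k+1}+1<\gamma^k$ and $(\gamma^{k+1}+1,s^k{}^\frown D)$ realizes its type. Let $s^{k+1}=s^k{}^\frown D$, and extend the condition to some $p^{k+1}\in D$. The ordinals $\gamma^k$ decrease forever, a contradiction.
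\endproof

The specified player is Player I if she wins $G_I$, and Player II otherwise. The two cases are symmetric, so suppose that $\sigma^*\in N$ is winning for Player I in $G_I$.

To define $\sigma$, she builds an iteration tree on $N$, with models $N_m$, extenders $E_m$, and maps $j_{m,m'}$. Until her $n$th challenge, she keeps a position in $N_{2n}$ which is consistent with $j_{0,2n}(\sigma^*)$, and she copies its moves in $T$. The models $N_m$ are inner models of $N$, and the maps fix $\delta$. We write $\nu_0,\nu_1$ also for their images. For $l<n$, she will have a node $s_l\in N_{2l+1}$ such that
\begin{equation}\label{eqOdd}
(\nu_0+1,s_l)\text{ realizes the response }w_l=(\tau_l,a_l)\text{ in }N_{2l+1}.
\end{equation}
Let the $n$th challenge be $(l,p_n,u_n)$, with $u_n=(\kappa_n,b_n)$. Say it is made at the position $\bar r_n$, and has the witness $(\gamma,s)$ in $N_{2n}$. She computes a response in two steps.

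\emph{First step.} We find $N_{2n+1}$ and a node $s'$ such that, in $N_{2n+1}$,
\begin{equation}\label{eqFit}
(\nu_0,s')\text{ realizes }u_n,\text{ and }p_n\text{ fits }s'\text{ at }\bar r_n.
\end{equation}
If $l$ is ``new,'' let $N_{2n+1}=N_{2n}$ and $s'=s$. Otherwise, $(\gamma+1,s)$ realizes $w_l$ in $N_{2n}$. Choose $E_{2n}\in N_{2n}$, with critical point $\tau_l$, which witnesses the reflection of $t(\gamma+1,s)$ up to $\kappa_n+\omega$. Put
\[N_{2n+1}=\ult(N_{2l+1},E_{2n}),\qquad s'=j_{2l+1,2n+1}(s_l).\]
By \eqref{eqOdd}, the set $t(\nu_0+1,s')$ of $N_{2n+1}$ agrees with the set $t(\gamma+1,s)$ of $N_{2n}$ on $V_{\kappa_n+\omega}$. The latter records, by means of the predicates $S$ and $F$, that $(\gamma,s)$ realizes $u_n$ and that $p_n$ fits $s$ at $\bar r_n$. This gives \eqref{eqFit}.

\emph{Second step.} By the choice of $\nu_0$ and $\nu_1$, the pair $(\nu_1,s')$ also realizes $u_n$ in $N_{2n+1}$. Let $D$ be the intersection of all sets $j_{m,2n+1}(e(i))$, where $i\leq n$, $m$ is $2n+1$ or one of its tree predecessors, and $e(i)$ is an open dense set of $N_m$. Put $s_n=s'{}^\frown D$. Choose $\tau_n$ reflecting $t(\nu_0+1,s_n)$, above $\kappa_n$ and the lengths of all earlier extenders, and define $w_n$ by \eqref{eqOdd}. Choose $E_{2n+1}\in N_{2n+1}$, with critical point $\kappa_n$, which witnesses the reflection of $t(\nu_1,s')$ up to $\tau_n+\omega$. Put
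\[N_{2n+2}=\ult(N_{2n},E_{2n+1}).\]
Apply $j_{2n,2n+2}$ to the position in $G_I$. This fixes the moves in $T$, the conditions, and the earlier responses. Then respond with $w_n$ and $\lh(E_{2n+1})+1$.

The response is legal. The image of $b_n$ agrees with $t(\nu_1,s')$ on $V_{\tau_n+\omega}$. Since $\nu_0+1<\nu_1$, the latter records, by means of $R$, that $w_n$ is realized at a smaller successor ordinal by an extension of the node by one dense set. (An ordinal $\beta$ is a successor just in case $t(\beta,\cdot)$ records that $S$ is nonempty.) So the same is true of every pair in $N_{2n+2}$ which realizes the image of $u_n$.

The tree is normal, apart from the padding at new challenges. The lengths of its extenders increase. The critical point $\kappa_n$ of $E_{2n+1}$ is above $\lh(E_{2n-1})$ and, if $E_{2n}$ exists, below its support. The critical point $\tau_l$ of $E_{2n}$ is above the lengths of the extenders preceding $E_{2l+1}$ and below the support of $E_{2l+1}$. The models involved agree past these critical points, so there are no drops. Making all choices least in a wellordering of $N$, we obtain a strategy $\sigma$ which is uniformly definable in $N[e]$.

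Let $r\in V$ be a run by $\sigma$. The tree of positions consistent with $\sigma^*$ is wellfounded in $N$, so its image in any wellfounded iterate has no infinite branch in $V$. It follows that there are infinitely many challenges, and that the direct limit of the even models is illfounded. Hence the iteration strategy chooses some other cofinal branch. This ends in a sequence of odd indices $2n_0+1,2n_1+1,\dots$, where challenge $n_0$ is new and challenge $n_{k+1}$ points to challenge $n_k$. Let $j:N\to N'$ be the branch embedding.

The conditions $p_{n_k}$ extend one another. The map from $N_{2n_k+1}$ to $N'$ has critical point $\tau_{n_k}$, so it fixes $p_{n_k}$. The images of the nodes $s_{n_k}$ in $N'$ extend one another, so they have the same first entry $\dot r$. By \eqref{eqFit}, each $p_{n_k}$ forces over $N'$ that $\dot r\in j(\dot A)$ and that $\dot r$ extends $\bar r_{n_k}$. Moreover, $p_{n_{k+1}}$ belongs to the image of the dense set chosen at challenge $n_k$.

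Every open dense set of $N'$ is the image of some $e(i)$ from a model on the branch, because $V^{N_m}_{\delta+1}\subseteq V^N_{\delta+1}$ for all $m$. So the $p_{n_k}$ generate an $N'$-generic filter $h$, and $r=\dot r[h]\in j(\dot A)[h]$. This completes the proof of Lemma \ref{LemmaOneWoodin}.\qed

\begin{thebibliography}{99}
\bibitem{Ag21} J. P. Aguilera, Long Borel games, \emph{Israel J. Math.} 243 (2021); arXiv:1906.11757.
\bibitem{AG} J. P. Aguilera and T. Gappo, Determinacy of games of fixed countable length, presented by T. Gappo at the Berkeley Inner Model Theory Conference, June 2025.
\bibitem{AM20} J. P. Aguilera and S. M\"uller, The consistency strength of long projective determinacy, \emph{J. Symb. Log.} 85 (2020).
\bibitem{Bl75} A. Blass, Equivalence of two strong forms of determinacy, \emph{Proc. Amer. Math. Soc.} 52 (1975).
\bibitem{Fr71} H. Friedman, Higher set theory and mathematical practice, \emph{Ann. Math. Logic} 2 (1971).
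\bibitem{GM} T. Gappo and S. M\"uller, Long games just beyond fixed countable length, arXiv:2601.03749.
\bibitem{La23} P. B. Larson, \emph{Extensions of the Axiom of Determinacy}, Amer. Math. Soc., 2023.
\bibitem{Ma75} D. A. Martin, Borel determinacy, \emph{Ann. of Math.} 102 (1975).
\bibitem{Ma83} D. A. Martin, The real game quantifier propagates scales, in \emph{Cabal Seminar 79--81}, Lecture Notes in Math. 1019, Springer, 1983.
\bibitem{Ma85} D. A. Martin, A purely inductive proof of Borel determinacy, in \emph{Recursion Theory}, Proc. Sympos. Pure Math. 42, 1985.
\bibitem{Ma} D. A. Martin, \emph{Determinacy of Infinitely Long Games}, book draft, 2020.
\bibitem{MaSt83} D. A. Martin and J. R. Steel, The extent of scales in $L(\R)$, in \emph{Cabal Seminar 79--81}, Lecture Notes in Math. 1019, Springer, 1983.
\bibitem{MaSt89} D. A. Martin and J. R. Steel, A proof of projective determinacy, \emph{J. Amer. Math. Soc.} 2 (1989).
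\bibitem{MS94} W. J. Mitchell and J. R. Steel, \emph{Fine Structure and Iteration Trees}, Lecture Notes in Logic 3, Springer, 1994.
\bibitem{Ne04} I. Neeman, \emph{The Determinacy of Long Games}, de Gruyter, 2004.
\bibitem{Ne10} I. Neeman, Determinacy in $L(\R)$, in \emph{Handbook of Set Theory}, Springer, 2010.
\bibitem{Sa13} G. Sargsyan, Descriptive inner model theory, \emph{Bull. Symb. Log.} 19 (2013).
\bibitem{Sa15} G. Sargsyan, Hod mice and the mouse set conjecture, \emph{Mem. Amer. Math. Soc.} 236 (2015).
\bibitem{St93} J. R. Steel, Inner models with many Woodin cardinals, \emph{Ann. Pure Appl. Logic} 65 (1993).
\bibitem{St95} J. R. Steel, Projectively well-ordered inner models, \emph{Ann. Pure Appl. Logic} 74 (1995).
\bibitem{St08} J. R. Steel, Derived models associated to mice, in \emph{Computational Prospects of Infinity, Part I}, World Scientific, 2008.
\bibitem{St10} J. R. Steel, An outline of inner model theory, in \emph{Handbook of Set Theory}, Springer, 2010.
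\bibitem{St16} J. R. Steel, A theorem of Woodin on mouse sets, in \emph{The Cabal Seminar, Volume III}, Cambridge Univ. Press, 2016.
\bibitem{Tr13} N. Trang, \emph{Generalized Solovay Measures, the HOD Analysis, and the Core Model Induction}, Ph.D. thesis, University of California, Berkeley, 2013.
\end{thebibliography}

\end{document}
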